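\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,url,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ldiv{\backslash}
\def\aut#1{\mathrm{Aut}(#1)}
\def\hol#1{\mathrm{Hol}(#1)}
\def\disp#1{\mathrm{Dis}^+(#1)}
\def\fix{\mathrm{fix}}

\title[Idempotent solutions and injective group endomorphisms]{Idempotent left nondegenerate solutions of the Yang-Baxter equation and injective group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the idempotent left nondegenerate solutions of the Yang-Baxter equation, finite or infinite, up to isomorphism. The associated twisted Ward left quasigroups are exactly those of the form $(a,i)*(b,j)=(t_i\psi(a^{-1}b)c_j,f(j))$, where $\psi$ is an injective endomorphism of a group $G$, the elements $t_i$ are arbitrary, and the elements $c_j$ form a transversal to $\psi(G)$ on each fiber of $f$. The kernel of squaring is a congruence if and only if $\psi$ is onto, which answers a question of Stanovsk\'y and Vojt\v echovsk\'y in the negative. We obtain an exact formula for the number of solutions of every finite order and determine its asymptotics. We also prove that a finite primitive left nondegenerate solution is either bijective or idempotent.
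\end{abstract}

\maketitle

\section{Introduction}

A \emph{braiding}, or a set-theoretic solution of the Yang-Baxter equation, is a mapping $r:X\times X\to X\times X$ such that
\[
    (r\times 1)(1\times r)(r\times 1)=(1\times r)(r\times 1)(1\times r).
\]
Write $r(x,y)=(x\circ y,x\bullet y)$. The braiding is \emph{left nondegenerate} if all mappings $y\mapsto x\circ y$ are bijective, \emph{latin} if $(X,\circ)$ is a quasigroup, and \emph{idempotent} if $r^2=r$. Idempotent braidings were used by Lebed \cite{L} to study factorizable monoids and their cohomology.

Stanovsk\'y and Vojt\v echovsk\'y \cite{SV} showed that an idempotent left nondegenerate braiding carries the same information as a \emph{twisted Ward left quasigroup}, that is, a left quasigroup in which
\begin{equation}\label{Eq:tW}
    (x*y)*(x*z)=(y*y)*(y*z).\tag{tW}
\end{equation}
Their main theorem classifies the latin case: up to isomorphism, $x*y=\psi(x^{-1}y)$ for a group and an automorphism $\psi$, which is unique up to conjugacy. They also settled the case of prime order, and they counted the braidings of order at most $9$ by computer.

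The most general structural result known to us is due to Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp \cite{CJKVV}. Working with the structure monoid, they proved that a \emph{finite} idempotent left nondegenerate braiding is determined by a semigroup on $X$ that is a union of isomorphic groups, together with a family of mappings of $X$ subject to certain identities. They derived explicit forms in the latin case, in the permutational case, and for prime order. The quadratic algebras of finite idempotent left nondegenerate braidings are studied in \cite{CJKVV,GM}. As far as we know, no description was available in the infinite case, and the isomorphism and enumeration problems were open in the finite case.

Here we classify all idempotent left nondegenerate braidings, assuming neither the latin property nor finiteness. In Section \ref{sec:rep} we show that the twisted Ward left quasigroups are, up to isomorphism, the sets $G\times I$ with multiplication
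\begin{equation}\label{Eq:W}
    (a,i)*(b,j)=\bigl(t_i\,\psi(a^{-1}b)\,c_j,\ f(j)\bigr),
\end{equation}
where $\psi$ is an injective endomorphism of a group $G$. No identities are imposed on the parameters. The only requirement is that the elements $c_j$ form a right transversal to $\psi(G)$ on each fiber of $f:I\to I$. In Section \ref{sec:iso} we solve the isomorphism problem and arrive at our main result, Theorem \ref{Th:main}. Nothing similar can be expected without left nondegeneracy, since the category of all sets with two binary operations embeds fully into the category of idempotent braidings \cite[Theorem D]{Mil}.

Every injective endomorphism of every group occurs in the classification. In Section \ref{sec:split} we prove that $\psi$ is onto exactly when the kernel of the squaring mapping is a congruence. This kernel is always a congruence in the finite case, and the infinite case was left open in \cite[Section 4]{SV}. When $\psi$ is onto, the parameters $t_i$ can be removed. It follows that \emph{a finite idempotent left nondegenerate braiding amounts to a finite group $G$, an automorphism of $G$ and a multiset of necklaces over $G$, up to the action of the holomorph of $G$}.

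In Section \ref{sec:count} we deduce a formula for the number of isomorphism classes of order $n$, and we find its asymptotics. In Section \ref{sec:prim} we drop idempotence and list all finite primitive left nondegenerate braidings that are not bijective. They all turn out to be idempotent. For prime order, this supplies a nonbijective counterpart to the classification of Etingof, Soloviev and Guralnick \cite{ESG}.

\section{Twisted Ward left quasigroups}\label{sec:rep}

All algebraic structures are nonempty, and mappings are composed from right to left. In a \emph{left quasigroup} $(X,*)$, every left translation $L_x:y\mapsto x*y$ is a permutation of $X$, and we put $x\ldiv y=L_x^{-1}(y)$. The identity \eqref{Eq:tW} says that $L_{x*y}L_x$ does not depend on $x$.

\begin{proposition}[{\cite[Theorem 2.4(iii)]{SV}}]\label{Pr:corr}
The formula
\[
    r(x,y)=\bigl(x\ldiv y,\ (x\ldiv y)*(x\ldiv y)\bigr)
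\]
defines a bijection from the twisted Ward left quasigroups on a set $X$ to the idempotent left nondegenerate braidings on $X$.
\end{proposition}

An isomorphism of braidings is a bijection $\Phi$ with $(\Phi\times\Phi)r=r'(\Phi\times\Phi)$. By the displayed formula, this is the same as an isomorphism of the associated left quasigroups.

A \emph{datum} is a tuple $D=(G,\psi,I,f,c,t)$, where $G$ is a group, $\psi$ is an injective endomorphism of $G$, $I$ is a nonempty set, and $f:I\to I$ and $c,t:I\to G$ are mappings such that
\begin{equation}\label{Eq:T}
    \text{for all $k\in I$ and $g\in G$ there is exactly one $j\in f^{-1}(k)$ with $g\in\psi(G)c_j$.}\tag{T}
\end{equation}
Thus one may take any mapping $f$ whose fibers all have cardinality $[G:\psi(G)]$, label each fiber by any right transversal to $\psi(G)$, and choose $t$ freely. Note that $f$ is always onto, and that $f$ is injective if and only if $\psi$ is onto.

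\begin{example}\label{Ex:main}
For a datum $D$, let $W(D)$ be the set $G\times I$ with the multiplication \eqref{Eq:W}. Consider the equation $(a,i)*(b,j)=(d,k)$ in the unknown $(b,j)$. By \eqref{Eq:T}, exactly one $j$ satisfies $f(j)=k$ and $t_i^{-1}d\in\psi(G)c_j$. Since $\psi$ is injective, exactly one $b$ then solves the equation. Hence $W(D)$ is a left quasigroup. Moreover,
\[
    \bigl((a,i)*(b,j)\bigr)*\bigl((a,i)*(d,k)\bigr)
    =\Bigl(t_{f(j)}\,\psi\bigl(c_j^{-1}\psi(b^{-1}d)c_k\bigr)\,c_{f(k)},\ f^2(k)\Bigr)
\]
does not depend on $(a,i)$, so $W(D)$ satisfies \eqref{Eq:tW}.
\end{example}

The \emph{positive displacement group} of a left quasigroup $X$ is
\[
    \disp X=\langle L_xL_y^{-1}:x,y\in X\rangle.
\]
To compute it for $W(D)$, write $\hat g(b,j)=(gb,j)$ for $g\in G$. Directly from \eqref{Eq:W},
\begin{equation}\label{Eq:dis}
    L_{(a,i)}L_{(b,j)}^{-1}=\hat g,\quad\text{where } g=t_i\psi(a^{-1}b)t_j^{-1}.
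\end{equation}
We call $D$ \emph{reduced} if $G$ is generated by the elements $t_i\psi(a)t_j^{-1}$ with $a\in G$ and $i,j\in I$. Equivalently, $\disp{W(D)}=\{\hat g:g\in G\}$.

\begin{example}\label{Ex:shift}
Every pair $(G,\psi)$ with $\psi$ injective belongs to a reduced datum. Let $C$ be a right transversal to $\psi(G)$ containing $1$, and let $I$ consist of the sequences $i=(i_0,i_1,\dots)$ in $C$ with almost all terms equal to $1$. Put $f(i)=(i_1,i_2,\dots)$, $c_i=i_0$ and $t_i=i_0^{-1}$. Then \eqref{Eq:T} holds. If $i_0=1$, the elements $t_i\psi(a)t_j^{-1}=\psi(a)j_0$ exhaust $G$, so the datum is reduced.
\end{example}

The idea of recovering the group from displacements comes from the treatment of quasigroups in \cite[Section 3]{SV}. Related statements about the absence of fixed points appear in \cite[Lemma 4.4]{SV} and \cite[Section 3]{CJKVV}. The first part of the next lemma is what allows us to work without right division and without finiteness.

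\begin{lemma}\label{Lm:key}
Let $X$ be a twisted Ward left quasigroup, $g\in\disp X$ and $y\in X$. Then:
\begin{enumerate}
\item[(i)] $L_{g(y)}=L_yg^{-1}$.
\item[(ii)] If $g(y)=y$ then $g=1$.
\item[(iii)] $L_ygL_y^{-1}\in\disp X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H$ be the set of permutations $g$ of $X$ such that $L_{g(y)}=L_yg^{-1}$ for all $y$. If $g,h\in H$, then $L_{gh(y)}=L_{h(y)}g^{-1}=L_y(gh)^{-1}$ and $L_y=L_{g^{-1}(y)}g^{-1}$. So $H$ is a group, and it suffices to show that it contains every $g=L_uL_v^{-1}$. Given $y$, write $y=v*z$. Then $g(y)=u*z$, and \eqref{Eq:tW} yields
\[
    L_{g(y)}L_u=L_{u*z}L_u=L_{v*z}L_v=L_yL_v.
\]
Therefore $L_{g(y)}=L_yL_vL_u^{-1}=L_yg^{-1}$.

(ii) By (i), $L_y=L_yg^{-1}$.

(iii) By (i), $L_ygL_y^{-1}=L_{g^{-1}(y)}L_y^{-1}$.
\end{proof}

\begin{theorem}\label{Th:rep}
A left quasigroup is a twisted Ward left quasigroup if and only if it is isomorphic to $W(D)$ for some datum $D$. The datum can be chosen reduced.
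\end{theorem}
\begin{proof}
One implication is Example \ref{Ex:main}. Let $X$ be a twisted Ward left quasigroup, let $G=\disp X$, and let $I\subseteq X$ contain one point from each orbit of $G$. By Lemma \ref{Lm:key}(ii), the mapping $(a,i)\mapsto a(i)$ is a bijection $G\times I\to X$. We use it to identify the two sets.

Fix $e\in X$. By Lemma \ref{Lm:key}(iii), $\psi(g)=L_egL_e^{-1}$ defines an injective endomorphism of $G$. Put $t_i=L_iL_e^{-1}\in G$, and define $c_j\in G$ and $f(j)\in I$ by $L_e(j)=c_j(f(j))$. Since $L_eb=\psi(b)L_e$ for all $b\in G$, we have
\[
    L_e(b,j)=(\psi(b)c_j,f(j)).
\]
This mapping is bijective, which gives \eqref{Eq:T}. By Lemma \ref{Lm:key}(i),
\[
    L_{a(i)}=L_ia^{-1}=t_iL_ea^{-1},
\]
and applying this to $(b,j)$ gives \eqref{Eq:W}. Every $g\in G$ acts on $G\times I$ as $\hat g$, so the datum is reduced.
\end{proof}

\section{The isomorphism problem}\label{sec:iso}

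For an element $g$ of a group, $\iota_g$ denotes the inner automorphism $a\mapsto gag^{-1}$. An \emph{equivalence} from a datum $D=(G,\psi,I,f,c,t)$ to a datum $D'=(G',\psi',I',f',c',t')$ consists of a group isomorphism $\alpha:G\to G'$, a bijection $\pi:I\to I'$, a mapping $u:I\to G'$ and an element $g\in G'$ such that, for all $i\in I$,
\begin{equation}\label{Eq:equiv}
\begin{aligned}
    f'\pi&=\pi f, &\qquad t'_{\pi(i)}&=\alpha(t_i)\,g^{-1}\,\psi'(u_i),\\
    \psi'\alpha&=\iota_g\alpha\psi, & c'_{\pi(i)}&=\psi'(u_i)^{-1}\,g\,\alpha(c_i)\,u_{f(i)}.
\end{aligned}
\end{equation}
These formulas express $D'$ in terms of $D$ and $\alpha,\pi,u,g$.

\begin{proposition}\label{Pr:iso}
Every equivalence from $D$ to $D'$ induces an isomorphism
\begin{equation}\label{Eq:Phi}
    \Phi:W(D)\to W(D'),\qquad \Phi(a,i)=(\alpha(a)u_i,\pi(i)).
\end{equation}
If $D$ and $D'$ are reduced, then every isomorphism $W(D)\to W(D')$ arises in this way.
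\end{proposition}
\begin{proof}
For any group isomorphism $\alpha$, bijection $\pi$ and mapping $u$, the formula \eqref{Eq:Phi} defines a bijection. By \eqref{Eq:W}, it is a homomorphism if and only if $f'\pi=\pi f$ and
\begin{equation}\label{Eq:hom}
    A_i\cdot\alpha\psi(a)\cdot B_j=A_i'\cdot\psi'\alpha(a)\cdot B_j'\quad\text{for all } a\in G,\ i,j\in I,
\end{equation}
where
\[
    A_i=\alpha(t_i),\quad B_j=\alpha(c_j)u_{f(j)},\quad
    A_i'=t'_{\pi(i)}\psi'(u_i)^{-1},\quad B_j'=\psi'(u_j)c'_{\pi(j)}.
\]
For $a=1$, condition \eqref{Eq:hom} reads $(A_i')^{-1}A_i=B_j'B_j^{-1}$ for all $i,j$. This means that there is a single $g\in G'$ with $A_i'=A_ig^{-1}$ and $B_j'=gB_j$ for all $i,j$. Given this, \eqref{Eq:hom} reduces to $\psi'\alpha=\iota_g\alpha\psi$. Hence $\Phi$ is an isomorphism if and only if \eqref{Eq:equiv} holds for some $g$.

Now let $D$, $D'$ be reduced and let $\Phi$ be any isomorphism. Since $\Phi L_x\Phi^{-1}=L_{\Phi(x)}$, conjugation by $\Phi$ maps $\disp{W(D)}$ onto $\disp{W(D')}$. So there is an isomorphism $\alpha:G\to G'$ with $\Phi\hat a\Phi^{-1}=\widehat{\alpha(a)}$. Writing $\Phi(1,i)=(u_i,\pi(i))$, we get $\Phi(a,i)=\Phi\hat a(1,i)=(\alpha(a)u_i,\pi(i))$. Finally, $\pi$ is bijective because $\Phi$ is.
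\end{proof}

We can now state the classification in the language of braidings. Let $D$ be a datum. For a fixed $i\in I$, every element of $G\times I$ can be written uniquely as $(t_i\psi(b)c_j,f(j))$ with $b\in G$ and $j\in I$. We may therefore define a mapping $r_D$ on $(G\times I)^2$ by
\[
    r_D\bigl((a,i),\ (t_i\psi(b)c_j,f(j))\bigr)=\bigl((ab,j),\ (t_jc_j,f(j))\bigr).
\]

\begin{theorem}\label{Th:main}
For every datum $D$, the mapping $r_D$ is an idempotent left nondegenerate braiding. Every idempotent left nondegenerate braiding, on a set of any cardinality, is isomorphic to $r_D$ for a reduced datum $D$. Two reduced data yield isomorphic braidings if and only if they are equivalent.
\end{theorem}
\begin{proof}
The braiding in Proposition \ref{Pr:corr} is determined by $r(x,x*z)=(z,z*z)$. Taking $x=(a,i)$ and $z=(ab,j)$ in $W(D)$, we obtain $r_D$. Now apply Theorem \ref{Th:rep} and Proposition \ref{Pr:iso}.
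\end{proof}

\section{Squaring, automorphisms and necklaces}\label{sec:split}

Write $x\equiv y$ if $x*x=y*y$. A \emph{congruence} of a left quasigroup is an equivalence relation compatible with both $*$ and $\ldiv$.

Let $\psi\in\aut G$, let $f$ be a permutation of $I$, and let $c:I\to G$ be any mapping. With $t_i=1$ for all $i$, these form a reduced datum. We denote its left quasigroup by $W(G,\psi,I,f,c)$. The multiplication and the braiding are
\begin{align*}
    (a,i)*(b,j)&=(\psi(a^{-1}b)c_j,\ f(j)),\\
    r\bigl((a,i),(b,f(j))\bigr)&=\bigl((a\psi^{-1}(bc_j^{-1}),j),\ (c_j,f(j))\bigr).
\end{align*}

\begin{theorem}\label{Th:split}
The following conditions are equivalent for a datum $D=(G,\psi,I,f,c,t)$:
\begin{enumerate}
\item[(i)] $\psi$ is onto,
\item[(ii)] $W(D)$ is isomorphic to some $W(G',\psi',I',f',c')$ with $\psi'\in\aut{G'}$,
\item[(iii)] $\equiv$ is a congruence of $W(D)$.
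\end{enumerate}
They hold whenever $W(D)$ has finitely many squares or finitely many left translations.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). In \eqref{Eq:equiv}, take $\alpha$ and $\pi$ to be the identity mappings, $g=1$ and $u_i=\psi^{-1}(t_i^{-1})$. This gives an equivalent datum with $\psi'=\psi$, $f'=f$ and $t'_i=1$ for all $i$.

(ii) $\Rightarrow$ (iii). The square of $(a,i)$ is $(c'_i,f'(i))$, and $f'$ is bijective. So $\equiv$ is the kernel of the projection to $I'$, which is a homomorphism onto the left quasigroup $i*j=f'(j)$.

(iii) $\Rightarrow$ (i). In $W(D)$ the square of $(a,i)$ is $(t_ic_i,f(i))$. Hence $i=j$ implies $(a,i)\equiv(b,j)$, which in turn implies $f(i)=f(j)$. Suppose that $f^2(i)=f^2(j)$, and pick any $x$. The elements $L_x^2(1,i)$ and $L_x^2(1,j)$ have the same second coordinate, so they are related by $\equiv$. Dividing twice by $x$, we get $(1,i)\equiv(1,j)$, and thus $f(i)=f(j)$. So $f$ is injective on $f(I)=I$, and $\psi$ is onto.

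If there are finitely many squares, then $I=f(I)$ is finite and the surjection $f$ is injective. If there are finitely many left translations, then $G$ is finite by \eqref{Eq:dis} and the injection $\psi$ is onto.
\end{proof}

By Example \ref{Ex:shift}, every group isomorphic to a proper subgroup of itself gives a twisted Ward left quasigroup in which $\equiv$ is not a congruence.

\begin{example}
In Example \ref{Ex:shift}, take $G=\mathbb Z$, $\psi(a)=2a$ and $C=\{0,1\}$, and read the sequences as binary expansions. We obtain the twisted Ward left quasigroup on $\mathbb Z\times\{0,1,2,\dots\}$ with
\[
    (a,i)*(b,j)=\bigl(2(b-a)+(j\bmod 2)-(i\bmod 2),\ \lfloor j/2\rfloor\bigr).
\]
The square of $(a,i)$ is $(0,\lfloor i/2\rfloor)$. Thus $(0,0)\equiv(0,1)$, whereas $(0,0)\ldiv(0,0)=(0,0)$ and $(0,0)\ldiv(0,1)=(0,2)$ have different squares.
\end{example}

The \emph{holomorph} $\hol G$ is the group of all permutations $h_{u,\beta}:a\mapsto u\beta(a)$ of $G$, where $u\in G$ and $\beta\in\aut G$. Since $h_{u,\beta}h_{v,\gamma}=h_{u\beta(v),\beta\gamma}$, it acts on the set $\aut G$ by
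\[
    h_{u,\beta}\cdot\psi=\iota_u\beta\psi\beta^{-1}.
\]

\begin{proposition}\label{Pr:splitiso}
The left quasigroup $W(G,\psi,I,f,c)$ determines $G$ up to isomorphism. The isomorphisms $W(G,\psi,I,f,c)\to W(G,\psi',I',f',c')$ are exactly the mappings $(a,i)\mapsto(h(a),\pi(i))$, where $h\in\hol G$, $\pi:I\to I'$ is a bijection, and
\[
    \psi'=h\cdot\psi,\qquad f'\pi=\pi f,\qquad c'_{\pi(i)}=h(c_i)\quad\text{for all } i\in I.
\]
\end{proposition}
\begin{proof}
We apply Proposition \ref{Pr:iso}. As $t$ and $t'$ are trivial, the condition on $t'$ in \eqref{Eq:equiv} says that all $u_i$ equal one element $u$, and $g=\psi'(u)$. Put $\beta=\iota_u^{-1}\alpha$ and $h=h_{u,\beta}$, so that $h(a)=\alpha(a)u$. The condition on $c'$ becomes $c'_{\pi(i)}=h(c_i)$. Since $\iota_g^{-1}\psi'=\psi'\iota_u^{-1}$, the condition on $\psi'$ becomes $\psi'\beta=\iota_u\beta\psi$.
\end{proof}

A \emph{necklace} over $G$ is a nonempty finite word in the alphabet $G$, possibly periodic, taken up to cyclic rotation. Let $\mathcal N_m(G)$ be the set of all multisets of necklaces of total length $m$. Permutations of $G$ act on $\mathcal N_m(G)$ letter by letter.

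\begin{theorem}\label{Th:finite}
The isomorphism classes of idempotent left nondegenerate braidings of finite order $n$ correspond bijectively to the elements of
\[
    \bigsqcup_G\ \bigl(\aut G\times\mathcal N_{n/|G|}(G)\bigr)\big/\hol G,
\]
where $G$ runs over the isomorphism types of groups of order dividing $n$.
\end{theorem}
\begin{proof}
By Theorems \ref{Th:rep} and \ref{Th:split}, every twisted Ward left quasigroup of order $n$ is isomorphic to some $W(G,\psi,I,f,c)$ with $|G|\,|I|=n$. Reading $c$ along each cycle of $f$ produces an element of $\mathcal N_{|I|}(G)$. Every element arises in this way, and it determines $(I,f,c)$ up to renaming the points of $I$. Proposition \ref{Pr:splitiso} completes the proof.
\end{proof}

\begin{remark}
A right translation of $W(D)$ takes values in a single set $G\times\{k\}$. So if $W(D)$ is a quasigroup, then $|I|=1$ and $\psi$ is onto. By Proposition \ref{Pr:splitiso}, the only value of $c$ can be moved to $1$, and the stabilizer $\aut G$ of $1$ acts on $\psi$ by conjugation. This is the main theorem of \cite{SV}. Their theorem on prime order is the observation that $|G|\,|I|$ can be prime only if $|G|=1$ or $|I|=1$.
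\end{remark}

\section{The number of finite twisted Ward left quasigroups}\label{sec:count}

As in \cite{SV}, let $\ell(n)$ be the number of isomorphism classes of twisted Ward left quasigroups of order $n$, and let $p(n)$ be the number of partitions of $n$. For a permutation $h$ of a finite set, let $\fix(h)$ be the number of its fixed points, and put
\[
    P_m(h)=\sum_{(\mu_1,\dots,\mu_k)}\fix(h^{\mu_1})\cdots\fix(h^{\mu_k}),
\]
the sum being over all partitions of $m$.

\begin{lemma}\label{Lm:fix}
A permutation $h$ of a finite group $G$ fixes exactly $P_m(h)$ elements of $\mathcal N_m(G)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of pairs $(f,c)$ with $f\in S_m$ and $c:\{1,\dots,m\}\to G$. Then $\mathcal N_m(G)$ is the set of orbits of the action $\pi(f,c)=(\pi f\pi^{-1},c\pi^{-1})$ of $S_m$. This action commutes with $h(f,c)=(f,hc)$. We count the pairs $(\pi,\omega)\in S_m\times\Omega$ with $\pi\omega=h\omega$ in two ways.

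An element $\omega$ occurs only if $h$ fixes its orbit, and then the admissible $\pi$ form a coset of the stabilizer of $\omega$. So every fixed orbit contributes $m!$ pairs.

On the other hand, let $\pi$ have cycle type $(\mu_1,\dots,\mu_k)$. Then $f$ can be any element of the centralizer of $\pi$. The equation $c\pi^{-1}=hc$ has $\prod_i\fix(h^{\mu_i})$ solutions, because on a cycle of length $\mu_i$ a solution is determined by one value, which can be any fixed point of $h^{\mu_i}$. So the conjugacy class of $\pi$ contributes $m!\prod_i\fix(h^{\mu_i})$ pairs.
\end{proof}

\begin{theorem}\label{Th:count}
For every $n\ge1$,
\begin{equation}\label{Eq:count}
    \ell(n)=\sum_G\frac1{|G|}\sum_\beta\sum_u P_{n/|G|}(h_{u,\beta}).
\end{equation}
Here $G$ runs over the isomorphism types of groups of order dividing $n$, $\beta$ over representatives of the conjugacy classes of $\aut G$, and $u$ over those elements of $G$ for which $\iota_u\beta$ is conjugate to $\beta$ in $\aut G$.
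\end{theorem}
\begin{proof}
We apply Burnside's lemma to Theorem \ref{Th:finite}. The element $h_{u,\beta}$ fixes $\psi$ if and only if $\iota_u\beta=\psi\beta\psi^{-1}$. The number of such $\psi$ is the order of the centralizer of $\beta$ if $\iota_u\beta$ is conjugate to $\beta$, and it is zero otherwise. The fixed multisets are counted by Lemma \ref{Lm:fix}. Since $\gamma h_{u,\beta}\gamma^{-1}=h_{\gamma(u),\gamma\beta\gamma^{-1}}$ for $\gamma\in\aut G$, the sum over $u$ depends only on the conjugacy class of $\beta$. The size of that class times the order of the centralizer is $|\aut G|$, and $|\hol G|=|G|\,|\aut G|$.
\end{proof}

Let $\ell_d(n)$ be the contribution of the groups of order $d$ to \eqref{Eq:count}. Then $\ell_1(n)=p(n)$, and $\ell_n(n)$ is the number of twisted Ward quasigroups of order $n$.

\begin{example}
The first value missing from the table in \cite{SV} is $\ell(10)$. For $G=\mathbb Z_2$ we have $P_5(1)=74$. The nontrivial translation contributes nothing, because every partition of $5$ has an odd part. So $\ell_2(10)=37$. For $G=\mathbb Z_5$ we have $P_2(h)=\fix(h)^2+\fix(h^2)$, and $\beta=1,-1,2,-2$ contribute $6,6,2,2$, respectively. So $\ell_5(10)=16$. With $\ell_1(10)=42$ and $\ell_{10}(10)=9$, we get $\ell(10)=104$.
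\end{example}

Here are the values of \eqref{Eq:count} for all composite $n\le15$. The first four agree with the computer search reported in \cite{SV}.
\[
\begin{array}{r|l|r}
    n&\ell_d(n)\text{ for the divisors $d$ of $n$, in increasing order of $d$}&\ell(n)\\
    \hline
    4&5,\ 4,\ 5&14\\
    6&11,\ 7,\ 8,\ 5&31\\
    8&22,\ 20,\ 26,\ 25&93\\
    9&30,\ 20,\ 14&64\\
    10&42,\ 37,\ 16,\ 9&104\\
    12&77,\ 90,\ 60,\ 66,\ 32,\ 27&352\\
    14&135,\ 175,\ 24,\ 13&347\\
    15&176,\ 154,\ 44,\ 8&382
\end{array}
\]

For prime $n$ we have $\ell(n)=p(n)+n-1\sim p(n)$ by \cite[Corollary 4.8]{SV}. For composite $n$ we use two known bounds: $p(n)=e^{O(\sqrt n)}$, and the number of groups of order $d$ is at most $e^{O(\log^3d)}$ \cite{Pyb}. For $d\ge2$ put
\[
    \gamma_d=\sum_{k\ge0}p(k)d^{-k}=\prod_{k\ge1}(1-d^{-k})^{-1}.
\]

\begin{theorem}\label{Th:asym}
Let $s$ be the least prime divisor of $n$. As $n\to\infty$ through the composite numbers,
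\[
    \ell(n)\sim
    \begin{cases}
        \gamma_3\,3^{n/3-1}&\text{if } 3\mid n,\\
        (\gamma_2+\gamma_4)\,2^{n/2-1}&\text{if } 3\nmid n\text{ and }4\mid n,\\
        \gamma_s\,s^{n/s-1}&\text{otherwise.}
    \end{cases}
\]
\end{theorem}
\begin{proof}
Let $G$ be a group of order $d\ge2$ and let $n=dm$. Subtracting $1$ from every part, we see that $m$ has at most $p(k)$ partitions with $m-k$ parts, and exactly $p(k)$ of them if $k\le m/2$. Hence $P_m(1)\le\gamma_2d^m$, and $P_m(1)\sim\gamma_dd^m$ as $m\to\infty$, uniformly in $d$.

Let $1\ne h\in\hol G$. The fixed points of $h$, if any, form a coset of a proper subgroup, so $\fix(h)\le d/2$. A partition of $m$ with $m-k$ parts has at least $\max(m-2k,0)\ge(m-2k)/4$ parts equal to $1$. Therefore
\[
    P_m(h)\le\sum_{k\ge0}p(k)\,d^{m-k}\,2^{-(m-2k)/4}
    \le d^m2^{-m/4}\sum_{k\ge0}p(k)2^{-k/2}=O(d^m2^{-m/4}).
\]
The group $G$ accounts for at most $d\,|\aut G|\le n^{1+\log_2n}$ terms of \eqref{Eq:count}, exactly one of which has $h_{u,\beta}=1$. We conclude that, uniformly in $d\ge2$:
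\begin{enumerate}
\item[(a)] if $n/d\ge n^{1/3}$, each group of order $d$ contributes $(1+o(1))\gamma_dd^{n/d-1}$ to $\ell(n)$;
\item[(b)] in all cases $\ell_d(n)\le\exp\bigl(n\theta(d)+O(\log^3n)\bigr)$, where $\theta(d)=(\log d)/d$.
\end{enumerate}

Call a divisor of $n$ \emph{dominant} if it maximizes $\theta$, and let $\theta_0$ be the maximum. We have $\theta(3)>\theta(2)=\theta(4)>\theta(5)>\theta(6)>\cdots$. So in the three cases of the theorem, the sets of dominant divisors are $\{3\}$, $\{2,4\}$ and $\{s\}$. For large composite $n$ they are at most $\sqrt n$. By (a), and since there are two groups of order $4$, their total contribution is asymptotic to the stated expression. That expression is at least $e^{n\theta_0}/n$, and $n\theta_0\ge n\theta(\sqrt n)=\frac12\sqrt n\log n$. Thus $\ell_1(n)=p(n)$ is negligible, and so is $\ell_n(n)$ by (b). It remains to treat the nondominant divisors $d$ with $1<d<n$.

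Suppose that $s\le n^{1/3}$. If $s\le3$, then $\theta_0-\theta(d)$ is bounded below by a positive constant. If $s\ge5$, then $\theta_0-\theta(d)\ge\theta(s)-\theta(s+1)\ge\frac12(s+1)^{-2}$, because $-\theta'(x)\ge\frac12x^{-2}$ for $x\ge5$. In both cases $n\theta_0-n\theta(d)\ge\varepsilon n^{1/3}$ for an absolute constant $\varepsilon>0$. By (b), the sum of these $\ell_d(n)$ is negligible.

Suppose that $s>n^{1/3}$. Then $n=s(s+k)$ with $s+k$ prime and $k\ge0$. Only $d=s+k$ remains, and only if $k\ge1$. By (a), $\ell_d(n)=O((s+k)^{s-1})$, and
\[
    \frac{(s+k)^{s-1}}{s^{n/s-1}}=\Bigl(1+\frac ks\Bigr)^{s-1}s^{-k}\le\Bigl(\frac es\Bigr)^k\to0.\qedhere
\]
\end{proof}

\section{Primitive braidings and braidings of prime order}\label{sec:prim}

In this section $r(x,y)=(x\circ y,x\bullet y)$ is a left nondegenerate braiding that is not assumed to be idempotent. Put $\lambda_x(y)=x\circ y$. We call $r$ \emph{transitive} (resp.\ \emph{primitive}) if the permutation group $\langle\lambda_x:x\in X\rangle$ is transitive (resp.\ primitive). Finite primitive involutive braidings were classified by Ced\'o, Jespers and Okni\'nski \cite{CJO}.

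We need the operation
\[
    x\triangleright y=\lambda_x\bigl(y\bullet\lambda_y^{-1}(x)\bigr).
\]
It is known that $\triangleright$ is \emph{left distributive}, that is, $x\triangleright(y\triangleright z)=(x\triangleright y)\triangleright(x\triangleright z)$, and that every $\lambda_x$ is an automorphism of $(X,\triangleright)$; see \cite[Proposition 5.7]{LV} and \cite[Theorem 2.15]{DRS}. By the definition of $\triangleright$, the bijection $J(x,y)=(x,x\circ y)$ satisfies
\begin{equation}\label{Eq:J}
    JrJ^{-1}(x,y)=(y,\,y\triangleright x).
\end{equation}

\begin{lemma}\label{Lm:shelf}
Let $\triangleright$ be a left distributive operation on a finite set $X$, and suppose that $\aut{X,\triangleright}$ is primitive. Then either $(X,\triangleright)$ is a left quasigroup, or $x\triangleright y=x$ for all $x,y\in X$.
\end{lemma}
\begin{proof}
Each mapping $T_x:y\mapsto x\triangleright y$ is an endomorphism, so its kernel $\kappa_x$ is a congruence of the groupoid $(X,\triangleright)$. Suppose that some $T_x$ is not injective. For every minimal congruence $\rho$ different from equality, put $K_\rho=\{x:\rho\subseteq\kappa_x\}$. Let $\mathcal K$ be the set of all subsets of $X$ of this form. It has a nonempty member, and it is invariant under automorphisms. By transitivity, all points lie in the same number of members of $\mathcal K$.

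Every $T_x$ maps $\rho$-related pairs to $\rho$-related pairs. If $x\notin K_\rho$, then $\rho\cap\kappa_x$ is equality by minimality, so $T_x$ keeps distinct $\rho$-related points distinct. Hence $\rho$ lies in the kernel of $T_xT_y$ if and only if $x\in K_\rho$ or $y\in K_\rho$. From $T_xT_y=T_{x\triangleright y}T_x$ we deduce:
\begin{equation}\label{Eq:K}
    \text{if } x\notin K_\rho,\text{ then }\ y\in K_\rho\ \Leftrightarrow\ x\triangleright y\in K_\rho.
\end{equation}

Choose $\tau$ so that $K_\tau$ has the largest size in $\mathcal K$, and choose distinct $\tau$-related points $y,z$. If $K_\rho\ne K_\tau$, there is $x\in K_\tau\setminus K_\rho$. Then $x\triangleright y=x\triangleright z$, so by \eqref{Eq:K} the set $K_\rho$ contains both or neither of $y,z$. Since $y$ and $z$ lie in equally many members of $\mathcal K$, the same holds for $K_\tau$. The relation of lying in the same members of $\mathcal K$ is thus an invariant equivalence different from equality. By primitivity it is $X\times X$. As $K_\tau$ is nonempty, $K_\tau=X$.

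The invariant equivalence $\bigcap_x\kappa_x$ now contains $\tau$, so it is $X\times X$ as well. Therefore $x\triangleright y=k(x)$ for a mapping $k$, and left distributivity gives $k^2=k$. The fixed points of $k$ form a nonempty invariant set, so $k$ is the identity.
\end{proof}

\begin{theorem}\label{Th:prim}
A finite primitive left nondegenerate braiding is either bijective or idempotent. Up to isomorphism, the nonbijective ones are precisely the following, where $p$ is a prime:
\begin{enumerate}
\item[(i)] $r(x,y)=(y+1,y)$ on $\mathbb Z_p$,
\item[(ii)] $r(x,y)=(x+\omega y,0)$ on a finite field $\mathbb F_p(\omega)$, where $\omega\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $\aut{X,\triangleright}$ contains all $\lambda_x$, so Lemma \ref{Lm:shelf} applies. By \eqref{Eq:J}, either $r$ is bijective or it is conjugate to the idempotent mapping $(x,y)\mapsto(y,y)$.

Suppose that $r$ is not bijective. Then $|X|>1$, and by Theorems \ref{Th:rep} and \ref{Th:split} we may assume that $r$ is the braiding of $W(G,\psi,I,f,c)$. The mappings $\lambda_x=L_x^{-1}$ permute the sets $G\times\{i\}$, so $|G|=1$ or $|I|=1$. If $|G|=1$, then $r(x,y)=(f^{-1}(y),y)$. This is primitive exactly when $f$ is a single cycle of prime length, which is case (i).

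If $|I|=1$, then by Proposition \ref{Pr:splitiso} we may assume that $r(a,b)=(a\varphi(b),1)$ with $\varphi\in\aut G$. The mappings $\lambda_a$ generate the same group as $\varphi$ and the left translations of $G$. So $r$ is primitive if and only if $1$ and $G$ are the only $\varphi$-invariant subgroups. This holds in case (ii). Conversely, assume that it holds. If $\varphi=1$, then $G$ has prime order and we are in case (ii) with $\omega=1$.

Otherwise $\varphi$ fixes only $1$, so $a\mapsto\varphi(a)^{-1}a$ is injective and hence onto. Let $P\ne1$ be a Sylow $p$-subgroup. Write $\varphi(P)=gPg^{-1}$ and $g=\varphi(a)^{-1}a$. Then $aPa^{-1}$ is $\varphi$-invariant, so $G$ is a $p$-group. Having no proper nontrivial characteristic subgroup, $G$ is elementary abelian. It is then a simple module over the commutative ring $\mathbb F_p[\varphi]$, which gives case (ii).
\end{proof}

\begin{corollary}
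Let $p$ be a prime. Up to isomorphism, there are exactly $p$ transitive left nondegenerate braidings of order $p$ that are not bijective, namely $r(x,y)=(y+1,y)$ and $r(x,y)=(x+\omega y,0)$ with $0\ne\omega\in\mathbb Z_p$.
\end{corollary}
\begin{proof}
A transitive group of prime degree is primitive, so Theorem \ref{Th:prim} applies. The listed braidings are pairwise nonisomorphic by Proposition \ref{Pr:splitiso}.
\end{proof}

A finite bijective left nondegenerate braiding is also right nondegenerate \cite[Corollary 6]{CCS}, so the remaining transitive braidings of prime order are covered by \cite{ESG}.

\end{document}
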